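\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bZ}{\mathbb Z}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Stable quantum currents without scattering theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Asch, Bourget and Joye on unitary operators whose flux has non-zero index. The absolutely continuous spectrum is read off from a trace identity, without the Birman--Krein theorem. The perturbation containing a bilateral shift is built from two reflections, and one inequality yields all the estimates on it. For the Chalker--Coddington model the index is a telescoping sum.
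\end{abstract}

\section{Introduction}

Let $U$ be a unitary operator, describing one time step of a quantum system, and let $P$ be an orthogonal projection. The transport into $\ran P$ is measured by the flux
\[
\Phi=U^*PU-P .
\]
Asch, Bourget and Joye \cite[Theorem 2.1]{ABJ} proved that if $\Phi$ has non-zero index, then a perturbation of $U$, whose size is controlled by $\Phi$, contains a bilateral shift. If $\Phi$ is also trace class, the absolutely continuous spectrum of $U$ fills the unit circle $S^1$. This theorem underlies their results on Quantum Walks and on the Chalker--Coddington model. It has since been applied to the edge spectrum of topological insulators \cite{BW,DSZ,BY}, and it has a time reversal symmetric version \cite{BC}.

In all these works the absolutely continuous spectrum comes from the shift and is carried over to $U$ by trace class scattering theory, that is, by the Birman--Krein theorem. Here we obtain it directly from the identity
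\[
\tr\big(\chi_\Delta(U)\,\Phi\big)=\ind(\Phi)\,|\Delta| ,
\]
where $|\Delta|$ is the normalised Lebesgue measure of the Borel set $\Delta\subset S^1$. The identity holds because $[P,U^k]$ is off-diagonal with respect to $P$, hence traceless.

The shift comes from a modification of $U$ whose flux is a projection. The time translates of $P$ then form a monotone sequence, and the modified operator shifts their increments.

Section 2 proves the full theorem, with an explicit constant and a slightly weaker hypothesis. It uses only the spectral theorem, basic properties of the trace, Weyl's theorem on the essential spectrum, and the fact that a measure on $S^1$ is determined by its Fourier coefficients. Section 3 proves the theorem of \cite{ABJ} on the Chalker--Coddington model, without deforming paths or using the stability of the index.

\section{General results}

Let $\Phi$ be a difference of two orthogonal projections with $\dim\ker(\Phi^2-1)<\infty$. Following Avron, Seiler and Simon \cite{ASS}, put
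\[
\ind(\Phi):=\dim\ker(\Phi-1)-\dim\ker(\Phi+1).
\]
The next statement contains \cite[Theorem 2.1]{ABJ}, where $1$ is also required to be isolated in the spectrum of $\Phi^2$. The compact case and the use of a wandering subspace go back to Cedzich et al.\ \cite{C}. A special case of item 3 appeared in \cite{ABJ2}.

\begin{thm}\label{thm:general}
Let $U$ be unitary, $P$ an orthogonal projection and $\Phi=U^*PU-P$. Assume that $\dim\ker(\Phi^2-1)<\infty$ and $n:=\ind(\Phi)\neq0$. Then there is a unitary $\widehat U=S\oplus\widetilde U$, where both subspaces of the decomposition reduce $P$, such that $S$ is a bilateral shift of multiplicity $|n|$, $[\widetilde U,P]=0$, and
\begin{equation}\label{eq:bound}
\|(U-\widehat U)\psi\|\le\sqrt2\,\|\Phi\psi\|\qquad\text{for all }\psi .
\end{equation}
Moreover:
\begin{enumerate}
\item $\|U-\widehat U-F\|\le\sqrt2\,\|\Phi_<\|$ for some $F$ of finite rank, where $\Phi_<:=\Phi\,\chi(\Phi^2<1)$;
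\item if $[P,U]$ is compact, so is $U-\widehat U$, and $\sigma_{ess}(U)=\sigma(U)=S^1$;
\item if $[P,U]$ is trace class, so is $U-\widehat U$, and $\sigma_{ac}(U)=S^1$.
\end{enumerate}
\end{thm}

We derive it from three facts about a pair of projections.

\begin{prop}\label{prop}
Let $P,R$ be orthogonal projections and $\Phi=R-P$. Assume that $\dim\ker(\Phi^2-1)<\infty$ and put $n=\ind(\Phi)$.
\begin{enumerate}
\item If $n\ge0$, there is a unitary $W$ such that $Q:=W^*RW-P$ is an orthogonal projection of rank $n$ and $(W-1)^*(W-1)\le2\Phi^2$.
\item If $\Phi$ is trace class, then $\tr\Phi=n$.
\item If $\Phi$ is trace class and $R=U^*PU$ with $U$ unitary, then
\[
\tr\big(\chi_\Delta(U)\,\Phi\big)=n\,|\Delta|\qquad\text{for every Borel set }\Delta\subset S^1 .
\]
\end{enumerate}
\end{prop}

\begin{rem}
Item 2 and the relations \eqref{eq:susy} below are from \cite{ASS}. Exchanging two projections by the sign of $R+P-1$ is a classical device, see Davis \cite{Da} and Simon \cite{Si}. Off $\ker(\Phi^2-1)$, our $W$ equals the polar factor used in \cite{C,ABJ,BC}. Writing it as a product of two reflections shortens the verification and avoids any estimate of $(1-\Phi^2)^{-1/2}$.

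Item 3 is a trace formula of the Helton--Howe and Carey--Pincus type \cite{HH,CP}. Passing through the powers of a unitary is familiar from the quantisation of edge currents \cite[Section 10]{KS}. Our point is that this formula can replace scattering theory in Theorem \ref{thm:general}. A precursor is the observation in \cite{ABJ2} that $\tr\Phi\ne0$ rules out pure point spectrum.
\end{rem}

\begin{proof}[Proof of Proposition \ref{prop}]
1. Put $\Gamma=2P-1$ and $B=R+P-1$. Both $B-\Phi=\Gamma$ and $B+\Phi=2R-1$ have square $1$, so
\begin{equation}\label{eq:susy}
B^2+\Phi^2=1,\qquad B\Phi=-\Phi B .
\end{equation}
In particular $\ker B=\ker(\Phi-1)\oplus\ker(\Phi+1)$. Write $\ker(\Phi-1)=L\oplus L'$ with $\dim L=n$, and let $Q$ be the orthogonal projection onto $L$. Let $J$ be the selfadjoint unitary which equals $\sgn B$ on $(\ker B)^\perp$, equals $-1$ on $L$, and exchanges an orthonormal basis of $L'$ with one of $\ker(\Phi+1)$.

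By \eqref{eq:susy}, $\Phi$ anticommutes with every odd bounded Borel function of $B$. Hence $J$ anticommutes with $\Phi$ on $L^\perp$, and
\begin{equation}\label{eq:J}
JB=BJ=|B|,\qquad J\Phi+\Phi J=-2Q,\qquad J\Phi J=2Q-\Phi .
\end{equation}
Thus $J(B+\Phi)J=B-\Phi+2Q$, that is, $JRJ=P+Q$. Define
\[
W:=J\Gamma .
\]
The reflection $\Gamma$ commutes with $P$, and also with $Q$ since $\Gamma=B-\Phi=-1$ on $L$. Therefore $W^*RW=P+Q$. Finally, by \eqref{eq:J} and $|B|\le1$,
\[
(W-1)^*(W-1)=2-J\Gamma-\Gamma J=2-2|B|-2Q\le2-2B^2=2\Phi^2 .
\]

2. Exchanging $P$ and $R$ if necessary, assume $n\ge0$. The trace of the last identity in \eqref{eq:J} reads $\tr\Phi=2n-\tr\Phi$.

3. Since $[P,U]=U\Phi$, for $k\ge1$ the commutator
\[
[P,U^k]=\sum_{j=0}^{k-1}U^{k-j}\,\Phi\,U^{j}
\]
is trace class, with trace $k\tr(U^k\Phi)$. This trace is zero because $\Gamma[P,U^k]\Gamma=-[P,U^k]$.

Write $\Phi=\sum_j\lambda_j|\varphi_j\rangle\langle\varphi_j|$ with countably many orthonormal $\varphi_j$ and $\sum_j|\lambda_j|<\infty$. Let $\mu_j$ be the spectral measure of $U$ in the state $\varphi_j$. Then
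\begin{equation}\label{eq:mu}
\mu(\Delta):=\tr\big(\chi_\Delta(U)\,\Phi\big)=\sum_j\lambda_j\,\mu_j(\Delta)
\end{equation}
is a finite real measure. Its Fourier coefficients $\int z^k\,d\mu=\tr(U^k\Phi)$ vanish for $k\ge1$, hence by conjugation for $k\le-1$, and its total mass is $n$ by item 2. So $\mu$ is $n$ times the normalised Lebesgue measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Replacing $P$ by $1-P$ turns $\Phi$ into $-\Phi$ and leaves the assertions unchanged, so assume $n>0$. Take $W$ and $Q$ from Proposition \ref{prop} with $R=U^*PU$, and put $\widehat U:=UW$. Then \eqref{eq:bound} holds and $\widehat U^*P\widehat U-P=Q$.

\emph{The shift.} The projections $P_k:=\widehat U^{-k}P\widehat U^k$, $k\in\bZ$, increase with $k$, because
\[
P_{k+1}-P_k=\widehat U^{-k}Q\widehat U^k\ge0 .
\]
Their increments are therefore mutually orthogonal and commute with $P_0=P$. So the sum $M:=\bigoplus_{k\in\bZ}\widehat U^{k}\ran Q$ is orthogonal and reduces both $\widehat U$ and $P$. On $M$, the operator $\widehat U$ is a bilateral shift of multiplicity $n$. On $M^\perp$ we have $[P,\widehat U]=\widehat UQ=0$.

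\emph{The estimates.} By \eqref{eq:bound}, the map $\Phi\psi\mapsto(U-\widehat U)\psi$ is well defined and bounded. Extending it by continuity, and by zero on $\ker\Phi$, gives the Douglas factorisation \cite{Do}
\[
U-\widehat U=X\Phi=XU^*[P,U],\qquad\|X\|\le\sqrt2 .
\]
Item 1 follows with $F=X(\Phi-\Phi_<)$. Also, $U-\widehat U$ is compact or trace class whenever $[P,U]$ is.

\emph{The spectrum.} In the compact case Weyl's theorem gives $\sigma_{ess}(U)\supset\sigma_{ess}(S)=S^1$. In the trace class case, suppose that a non-empty open arc $\Delta$ misses $\sigma_{ac}(U)$. Then each $\mu_j$ in \eqref{eq:mu} is singular on $\Delta$, and hence so is $\mu$. This is impossible, since $\mu$ is a non-zero multiple of Lebesgue measure.
\end{proof}

\section{Flux through a path, the Chalker--Coddington model}

We use the model of \cite{CC} with the conventions of \cite{ABJ}. To each $z\in\bZ\times2\bZ$ attach two incoming sites $a,a'$ and two outgoing sites $b,b'$ of $\bZ^2$:
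\[
\begin{array}{c|cc|cc}
z&a&a'&b&b'\\ \hline
(2j,2k)&z&z+(1,-1)&z+(0,-1)&z+(1,0)\\
(2j+1,2k)&z&z+(1,1)&z+(1,0)&z+(0,1)
\end{array}
\]
Every site is incoming for exactly one $z$ and outgoing for exactly one $z$. Given complex numbers with $|q_z|=1$ and $|r_z|^2+|t_z|^2=1$, define the unitary $U$ on $\ell^2(\bZ^2)$ by
\[
U|a\rangle=q_z\big(r_z|b\rangle-t_z|b'\rangle\big),\qquad
U|a'\rangle=q_z\big(\bar t_z|b\rangle+\bar r_z|b'\rangle\big).
\]
The four sites are the corners of a unit square, the \emph{scatterer} $z$. Its oriented sides $a\to b$ and $a'\to b'$ are called $r$-edges, and $a\to b'$ and $a'\to b$ are called $t$-edges.

The scatterers form one colour class of a chessboard. We call the other squares \emph{plaquettes}. Up to translation by $(2\bZ)^2$ there are two of them, with boundaries
\begin{align*}
&(0,0)\to(0,-1)\to(-1,-1)\to(-1,0)\to(0,0)&&\text{($r$-edges, clockwise)},\\
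&(0,0)\to(1,0)\to(1,1)\to(0,1)\to(0,0)&&\text{($t$-edges, anticlockwise)}.
\end{align*}

An \emph{admissible path} $\gamma$ is a doubly infinite self-avoiding path in the dual lattice which crosses exactly the edges between a set $V_+\subset\bZ^2$, lying on its left, and the complement of $V_+$. It visits plaquettes and scatterers in turn:
\[
\dots,\ p_k,\ z_k,\ p_{k+1},\ z_{k+1},\ \dots
\]
Let $P_\gamma$ be multiplication by the indicator function $\chi$ of $V_+$, and put $\Phi_\gamma=U^*P_\gamma U-P_\gamma$. The following is \cite[Theorem 4.7]{ABJ}, with the sign of the index specified.

\begin{thm}
Let $\gamma$ be admissible and $N\ge1$. Suppose that $\gamma$ enters and leaves $z_k$ through $r$-edges for $k\le-N$, and through $t$-edges for $k\ge N$. Put $w_k=|r_{z_k}|$ in the first case and $w_k=|t_{z_k}|$ in the second, and assume $\sup_{|k|\ge N}w_k<1$. Then $1$ is an isolated eigenvalue of $\Phi_\gamma^2$ of finite multiplicity, and
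\[
\ind(\Phi_\gamma)=-1 .
\]
Furthermore:
\begin{enumerate}
\item $\Phi_\gamma$ is compact if and only if $w_k\to0$ as $|k|\to\infty$. In that case $\sigma(U)=S^1$.
\item $\Phi_\gamma$ is trace class if and only if $\sum_{|k|\ge N}w_k<\infty$. In that case $\sigma_{ac}(U)=S^1$, and a unitary trace class perturbation of $U$ has a bilateral shift as a direct summand.
\end{enumerate}
\end{thm}

\begin{proof}
$U$ maps the span of the incoming sites of $z$ onto the span of its outgoing sites, and $P_\gamma$ preserves both spans. So $\Phi_\gamma=\bigoplus_z\Phi_z$, where $\Phi_z$ is a difference of two projections on the span of $|a\rangle,|a'\rangle$. Summing over the four edges $x\to y$ of $z$, we have
\[
\tr\Phi_z=\frac12\sum_{x\to y}\big(\chi(y)-\chi(x)\big),\qquad
\tr\Phi_z^2=\sum_{x\to y}\big(\chi(y)-\chi(x)\big)^2\,|\langle y|U|x\rangle|^2 .
\]
Indeed, both sides of the first formula equal $\chi(b)+\chi(b')-\chi(a)-\chi(a')$, and the second follows from $U\Phi_\gamma=[P_\gamma,U]$. Only edges crossed by $\gamma$ contribute. Thus $\Phi_z=0$ off the path, and at $z_k$ only the two edges shared with $p_k$ and $p_{k+1}$ count.

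Put $\varepsilon_k=1$ if $p_k$ is anticlockwise and $\varepsilon_k=-1$ otherwise. The edge through which $\gamma$ leaves an anticlockwise plaquette points to the left of $\gamma$, that is, into $V_+$. This direction is reversed if the plaquette is entered instead, or if its orientation is reversed. Hence
\[
\tr\Phi_{z_k}=\tfrac12(\varepsilon_k-\varepsilon_{k+1}).
\]
For $|k|\ge N$ we get $\tr\Phi_{z_k}=0$ and $\tr\Phi_{z_k}^2=2w_k^2$, so the eigenvalues of $\Phi_{z_k}$ are $\pm w_k$. This shows that $1\notin\sigma_{ess}(\Phi_\gamma^2)$ and proves both equivalences. Only the blocks with $|k|<N$ contribute to the index, and item 2 of Proposition \ref{prop} gives
\[
\ind(\Phi_\gamma)=\sum_{|k|<N}\tr\Phi_{z_k}=\tfrac12(\varepsilon_{-N+1}-\varepsilon_N)=-1 .
\]
Theorem \ref{thm:general} now yields the remaining assertions.
\end{proof}

\end{document}
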